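\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Stability of\\ Age Dependent Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Age dependent Hawkes processes describe networks of neurons that need time to recover after each spike. Raad, Ditlevsen and L\"ocherbach proved that a refractory period makes such a network stable, however strong its interactions: there is a unique stationary solution driven by the given Poisson noise, and solutions started from integrable initial signals eventually merge with it. We give a short proof of this theorem, in which existence, coupling and uniqueness all follow from one estimate on the last time at which two solutions disagree. No dominating intensity, Picard iteration or ergodic theorem is used. The weight functions need only be integrable with a finite first moment.

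\begin{center}\textbf{R\'esum\'e}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de stabilit\'e de Raad, Ditlevsen et L\"ocherbach pour les processus de Hawkes structur\'es en \^age. L'existence, le couplage et l'unicit\'e d\'ecoulent d'une seule estimation portant sur le dernier instant o\`u deux solutions diff\`erent. Il suffit que les noyaux soient int\'egrables et poss\`edent un moment d'ordre un.
\end{abstract}

\section{Introduction}

A spike emitted by a neuron changes the firing rates of other neurons, whose spikes do the same in turn. Hawkes processes are the standard point process model for such cascades. A neuron that has just fired is also nearly unable to fire again for a short while. To include this refractory effect, Chevallier \cite{chevallier} let the intensity of unit $i$ take the form
\[
\lambda^i_t=\psi^i(X^i_t,A^i_t).
\]
Here the \textbf{memory} $X^i_t$ is a weighted sum over the earlier jumps of the network, and the \textbf{age} $A^i_t$ measures how long unit $i$ has been silent.

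Without age dependence, the classical stability theorems of Br\'emaud and Massouli\'e \cite{bm} ask for a bounded rate function or for weak interactions. The main stability result of Raad, Ditlevsen and L\"ocherbach \cite[Theorem 2.2]{rdl} says that neither is needed if the rate is bounded just after each jump. Their proof builds a stationary dominating intensity and, from it, a regeneration event in $N$ stages, where $N$ is the number of units. It then runs two nested Picard iterations, each concluded by an ergodic zero--one law. Coupling is treated separately, through a truncation of the initial signal and a coupling lemma from \cite{bm}.

Later work has gone in other directions. For a single unit with a monotone rate function, Raad \cite{raad} constructs renewal times and bounds moments of the coupling time, referring to \cite{rdl} for the stationary process. Backward constructions aimed at perfect simulation are given in \cite{plr} for a hard refractory period, and in \cite{gm} for a model with resets, bounded rates and a subcriticality condition. We know of no other proof of the theorem of \cite{rdl} in its full generality.

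In Section \ref{sec:stab} we prove that theorem under slightly weaker hypotheses. The argument rests on two observations. First, we need not control the memory at every instant. It is enough to control the \emph{integral over the future} of the signal left by the past, and counting jumps does this. When the integral is at most $v$, Markov's inequality shows that two solutions merge forever within a time $T(v)$, with probability at least $p(v)>0$. Second, two solutions have only one last disagreement. Hence the probabilities of disagreeing in the successive unit intervals, while the integral is at most $v$, have a finite sum. Read backwards in time, this sum shows that the solutions started at $-n$ and at $-n-1$ agree on any given interval for all large $n$. Their limit is the stationary process.

Several ingredients are borrowed. Coupling point processes by excluding Poisson atoms between their intensities comes from the work of Kerstan \cite{kerstan}, Lindvall \cite{lindvall} and Br\'emaud and Massouli\'e \cite{bm}; L\'evy's zero--one law plays for us the role of \cite[Lemma 5]{bm}. The way we count jumps, and the idea of aligning the ages by forcing one common jump per unit, are taken from \cite[Lemmas 2.4 and 2.7]{rdl}. Starting ever further in the past is the scheme of Loynes \cite{loynes} and of Propp and Wilson \cite{pw}. Our summation is a last-exit argument, as for transient Markov chains. We use no result of \cite{rdl}, and we do not discuss its mean-field limit theorems, which are independent of the stability theorem. The Appendix proves two routine facts about counting processes.

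\subsection*{Notation, Definitions and Core Assumptions}

We fix $N\ge1$ and a probability space with a complete, right-continuous filtration $(\cF_t)_{t\in\R}$. We write $|x|$ for the $\ell^1$ norm on $\R^N$, $\R_-=(-\infty,0]$, and $\theta^r\nu(B)=\nu(r+B)$ for the time shift of a measure. The model is built from the following objects.

\begin{itemize}
\item[$\pi\;\vert$] $\pi=(\pi^1,\dots,\pi^N)$ consists of independent Poisson random measures on $\R\times\R_+$ with Lebesgue intensity. The atoms up to time $t$ are $\cF_t$-measurable, and the later ones are independent of $\cF_t$.
\item[$h\;\vert$] The weight functions $h_{ij}:\R\to\R$ are Borel, locally integrable and zero on $\R_-$. We put $h=\sum_{i,j}|h_{ij}|$.
\item[$\psi\;\vert$] The rate functions $\psi^i:\R\times\R_+\to\R_+$ are Borel, and for some constant $L$,
\begin{equation}\label{eq:lip}
|\psi^i(x,a)-\psi^i(y,a)|\le L|x-y|,\qquad \psi^i(x,a)\le L(1+|x|).
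\end{equation}
\item[$A_s,R\;\vert$] Initial data at time $s$ are an $\cF_s$-measurable vector of ages $A_s\in\R_+^N$ and an $\cF_s\otimes\mathcal B$-measurable signal $(R_t)_{t>s}$ in $\R^N$, almost surely integrable on bounded intervals.
\end{itemize}

\begin{defi}[The age dependent Hawkes process]\label{def}
A \emph{solution from time $s$} is an adapted family $Z=(Z^i)_{i\le N}$ of point measures on $(s,\infty)$, finite on bounded sets, such that almost surely
\begin{equation}\label{eq:system}
\begin{aligned}
Z^i(dt)&=\int_0^\infty\ind\{z\le\lambda^i_t\}\,\pi^i(dt,dz),\qquad \lambda^i_t=\psi^i(X^i_t,A^i_t),\\
X^i_t&=R^i_t+\sum_{j=1}^N\int_{(s,t)}h_{ij}(t-r)\,Z^j(dr).
\end{aligned}
\end{equation}
The age $A^i_t$ is the time since the last jump of $Z^i$ strictly before $t$, or $A^i_s+t-s$ if there is none. A \emph{solution on $\R$} is defined in the same way with $s=-\infty$ and $R=0$. Each $Z^i$ must then have jumps arbitrarily far in the past, so that the ages are finite.
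\end{defi}

An integral over the infinite past is given the value $0$ if it does not converge absolutely; Remark \ref{rem:hbar} shows that this convention is never invoked in the setting of \cite{rdl}. The processes $X$ and $A$ built from any adapted $Z$ are predictable, and $A$ is left-continuous. The ages determine the jumps, since $Z^i$ jumps at $t$ exactly when $A^i_{t+}=0$.

\section{Stability}\label{sec:stab}

\paragraph{Setup in this section:} The following conditions are in force from now on.

\begin{ass}\label{as}
There are positive constants $K,\delta,x^*,a^*,c$ such that, for all $i$:
\begin{enumerate}
\item $\psi^i(x,a)\le K$ whenever $a\le\delta$;
\item $\psi^i(x,a)\ge c$ whenever $|x|\le x^*$ and $a\ge a^*$;
\item $\int_0^\infty(1+t)h(t)\,dt<\infty$.
\end{enumerate}
\end{ass}

Each choice of initial data then gives a unique solution (Lemma \ref{lem:wp}). Following \cite{bm,rdl}, we call $Z$ \emph{compatible} if there is a measurable map $F$ such that, almost surely,
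\[
(\theta^tZ)_{|\R_-}=F\big((\theta^t\pi)_{|\R_-}\big)\qquad\text{for all }t\in\R.
\]
A compatible $Z$ is stationary. The processes $X$ and $A$ of a compatible solution are compatible as well, because $X_t$ and $A_t$ are fixed functions of $(\theta^tZ)_{|\R_-}$.

\begin{theorem}\label{thm}
Under Assumption \ref{as}, the following statements hold.
\begin{enumerate}
\item There is a compatible solution $Z$ on $\R$.
\item Let $\check Z$ be a solution from time $0$, with any initial ages and with a signal such that $\int_0^\infty|R_t|\,dt<\infty$ almost surely. Then almost surely $\check Z=Z$ on $[t_0,\infty)$ for some $t_0<\infty$.
\item Every compatible solution on $\R$ equals $Z$ almost surely.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.2]{rdl}. There, condition 3 of Assumption \ref{as} is replaced by the stronger requirement that $th(t)\in\mathcal L^1$ and $\bar h\in\mathcal L^1\cap\mathcal L^2$, where $\bar h(t)=\sup_{r\ge t}h(r)$, and item 2 assumes $\E\int_0^\infty|R_t|\,dt<\infty$.

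\subsection{Proof of Theorem \ref{thm}}

The proof uses three lemmas.
\begin{itemize}
\item Lemma \ref{lem:past} bounds the total influence of the past, for all solutions at once.
\item Lemma \ref{lem:attempt} gives two solutions a fixed chance to merge when that influence is bounded.
\item Lemma \ref{lem:last} draws the consequences for their last disagreement.
\end{itemize}

For $k\in\mathbb Z$ put $I_k=(k-1,k]$. With $H(t)=\int_t^\infty h(r)\,dr$, define
\[
\xi_k=N\Big(1+\frac1\delta\Big)+\sum_{i=1}^N\pi^i(I_k\times[0,K]),\qquad W_k=\sum_{m\ge0}H(m)\,\xi_{k-m}.
\]
The $\xi_k$ are i.i.d.\ and integrable, and $\sum_{m\ge0}H(m)\le\int_0^\infty(1+t)h(t)\,dt$. So $(W_k)$ is an adapted stationary sequence with $\E W_0<\infty$.

\begin{lemma}\label{lem:past}
Let $Z$ be a solution from time $s\in[-\infty,\infty)$, and put $\bar Z=\sum_iZ^i$. Then
\begin{equation}\label{eq:count}
\bar Z(I_k)\le\xi_k\qquad\text{for all }k.
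\end{equation}
For each integer $k\ge s$, the restriction of $Z$ to $(k,\infty)$ is a solution from time $k$, with ages $A_k$ and a signal $R^{[k]}$ satisfying
\[
\int_k^\infty|R^{[k]}_t|\,dt\le W_k+\int_k^\infty|R_t|\,dt.
\]
\end{lemma}

\begin{proof}
A jump of $Z^i$ at an age at most $\delta$ comes from an atom of $\pi^i$ with $z\le K$. The other jumps of $Z^i$ are more than $\delta$ apart, so at most $1+1/\delta$ of them lie in $I_k$. This proves \eqref{eq:count}. Since $H$ is nonincreasing, \eqref{eq:count} implies
\begin{equation}\label{eq:W}
\int_k^\infty\int_{(-\infty,k]}h(t-r)\,\bar Z(dr)\,dt=\int_{(-\infty,k]}H(k-r)\,\bar Z(dr)\le W_k.
\end{equation}
Now take $R^{[k],i}_t=R^i_t+\sum_j\int_{(s,k]}h_{ij}(t-r)\,Z^j(dr)$. By \eqref{eq:W}, these integrals converge absolutely outside a Lebesgue-null set of times $t>k$. That set is determined by $\cF_k$, so almost surely it carries no atom of $\pi$ and has no effect on \eqref{eq:system}.
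\end{proof}

\begin{rem}\label{rem:hbar}
If $\bar h\in\mathcal L^1$, then for $t>k+1$ the inner integral on the left of \eqref{eq:W} is at most $\sum_{m\ge0}\bar h(m+1)\xi_{k-m}$, which has finite mean. Hence almost surely the integrals defining $X_t$ converge absolutely for every $t$.
\end{rem}

\begin{lemma}\label{lem:attempt}
For each $v>0$ there are an integer $T=T(v)$ and a number $p=p(v)>0$ such that any two solutions $Z,Z'$ from a time $k$, with signals $R,R'$, satisfy
\[
P\big(A_t=A'_t\text{ for all }t>k+T\ \big|\ \cF_k\big)\ge p\qquad\text{on }\Big\{\int_k^\infty(|R_t|+|R'_t|)\,dt\le v\Big\}.
\]
\end{lemma}

\begin{proof}
Take $k=0$ and condition on $\cF_0$. We may then treat $\rho=|R|+|R'|$ as deterministic, with $\int_0^\infty\rho\le v$. Put $w=v+NH(0)$ and choose an integer $T\ge a^*+2Nw/x^*$. Let $Q=(a^*,T]\times[0,c]$, and let $q$ be its area. Define $E\in\cF_T$ as the event that
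\begin{itemize}
\item[(i)] each $\pi^i$ has exactly one atom in $Q$, at a time $\tau_i$;
\item[(ii)] the function $g(t)=\rho_t+\sum_jh(t-\tau_j)$ satisfies $g(\tau_i)\le x^*$ for all $i$;
\item[(iii)] outside $Q$, no $\pi^i$ has an atom $(t,z)$ with $0<t\le T$ and $z\le L(1+g(t))$.
\end{itemize}
Condition (i) has probability $(qe^{-q})^N$. Given (i), the $\tau_i$ are independent and uniform on $(a^*,T]$. As $h(0)=0$, each $g(\tau_i)$ has mean at most $w/(T-a^*)\le x^*/(2N)$. By Markov's inequality, (ii) therefore has conditional probability at least $1/2$. Finally $\int_0^\infty g\le w$, so given the atoms in $Q$, (iii) has probability at least $e^{-NL(T+w)}$. Thus
\[
P(E\mid\cF_0)\ge p_0:=\tfrac12(qe^{-q})^Ne^{-NL(T+w)}.
\]

Consider either solution on $E$. As long as all its jumps have come from atoms in $Q$, we have $|X^i_t|\le g(t)$, and hence $\lambda^i_t\le L(1+g(t))$. By (iii), its next jump in $(0,T]$ also comes from an atom in $Q$. By induction this holds for all its jumps in $(0,T]$. It follows that $|X^i_{\tau_i}|\le g(\tau_i)\le x^*$ and $A^i_{\tau_i}\ge\tau_i>a^*$. So $\lambda^i_{\tau_i}\ge c$, and unit $i$ does jump at $\tau_i$. We conclude that on $E$, in both solutions, unit $i$ jumps exactly once in $(0,T]$, at time $\tau_i$.

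Still on $E$, let $S\in(T,\infty]$ be the first time at which the jumps of $Z$ and $Z'$ differ. For $T<t\le S$ we have $A_t=A'_t$ and $X_t-X'_t=R_t-R'_t$. By \eqref{eq:lip}, $S$ can be finite only if some $\pi^i$ has an atom $(t,z)$ with $t>T$ and
\[
\lambda^i_t\wedge\lambda'^i_t<z\le\lambda^i_t\wedge\lambda'^i_t+L|R^i_t-R'^i_t|.
\]
These $N$ bands have total area at most $Lv$. By Lemma \ref{lem:void}, given $\cF_T$ they are all empty with probability at least $e^{-Lv}$. We may take $p=p_0e^{-Lv}$.
\end{proof}

\begin{lemma}\label{lem:last}
Let $Z,Z'$ be solutions, each from some time in $[-\infty,0]$, with almost surely integrable signals $R,R'$. Let $\sigma=\sup\{t:A_t\ne A'_t\}$, taken over the times at which both are defined, with $\sup\emptyset=-\infty$. For $k\ge1$ put
\[
D_k=\{A_t\ne A'_t\text{ for some }t\in I_k\},\qquad V_k=2W_k+\int_k^\infty(|R_t|+|R'_t|)\,dt.
\]
\begin{itemize}
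\item[(a)] For every $v>0$, $\ \sum_{k\ge1}P(D_k\cap\{V_k\le v\})\le(T(v)+1)/p(v)$.
\item[(b)] Almost surely $\sigma<\infty$.
\item[(c)] If $Z,Z'$ are solutions on $\R$ whose joint law is invariant under $\theta^1$, then $Z=Z'$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Lemmas \ref{lem:past} and \ref{lem:attempt} give
\begin{equation}\label{eq:key}
P(\sigma\le k+T\mid\cF_k)\ge p\qquad\text{on }\{V_k\le v\}.
\end{equation}

(a) The event $D_k\cap\{V_k\le v\}$ belongs to $\cF_k$ and forces $\sigma>k-1$. Hence
\[
p\,P(D_k\cap\{V_k\le v\})\le P(k-1<\sigma\le k+T).
\]
Sum over $k$, and note that $\sigma$ lies in at most $T+1$ of the intervals $(k-1,k+T]$.

(b) By Fatou's lemma, $\liminf_kV_k=2\liminf_kW_k$ is almost surely finite. So \eqref{eq:key} shows that $\limsup_kP(\sigma<\infty\mid\cF_k)>0$ almost surely. By L\'evy's zero--one law, these conditional probabilities converge to $\ind\{\sigma<\infty\}$.

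(c) The probability $P(\sigma\in I_k)$ does not depend on $k\in\mathbb Z$, so it is zero. By (b), $\sigma=-\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Items 2 and 3 follow from item 1 and parts (b) and (c) of Lemma \ref{lem:last}, since a pair of compatible solutions has a shift-invariant law. To prove item 1, let $Z^{(s)}$ be the solution from time $s$ with zero ages and zero signal. Say that a sequence \emph{stabilizes} if it is eventually constant on each bounded time interval.

\medskip
\noindent\emph{Step 1: $Z^{(-n)}$ stabilizes.}
Apply Lemma \ref{lem:last}(a) to the pair $Z^{(0)},Z^{(-1)}$, for which $V_k=2W_k$. Fix $m\in\mathbb Z$. For $n\ge1-m$, shifting time by $n$ gives
\[
P\big(A^{(-n)}\ne A^{(-n-1)}\text{ somewhere on }I_m,\ 2W_m\le v\big)=P\big(D_{m+n}\cap\{V_{m+n}\le v\}\big).
\]
The right side is summable in $n$. By the Borel--Cantelli lemma, $A^{(-n)}$ is eventually constant on $I_m$, almost surely on $\{2W_m\le v\}$. Letting $v\to\infty$, we see that $A^{(-n)}$, and hence $Z^{(-n)}$, stabilizes almost surely.

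Call the limits $A$ and $Z$. Then $Z$ is adapted and satisfies \eqref{eq:count}, hence also \eqref{eq:W}. Moreover $A$ is its age process. Indeed $A^i_t$ is finite, and for large $n$ the last jump of $Z^{(-n),i}$ before $t$ is at $t-A^i_t$.

\medskip
\noindent\emph{Step 2: $Z$ is a solution on $\R$.}
Define $X$ and $\lambda$ from $Z$ as in \eqref{eq:system}. Let $\Delta^n_k$ be the number of jumps in $I_k$ by which $Z^{(-n)}$ and $Z$ differ. It is at most $2\xi_k$ and vanishes for large $n$. Once $n$ is so large that the jumps and ages agree on $I_{k+1}$, the computation in \eqref{eq:W} gives
\[
\int_{I_{k+1}}|\lambda^{(-n)}_t-\lambda_t|\,dt\le L\sum_{m\ge0}H(m)\Delta^n_{k-m}.
\]
The right side tends to $0$ by dominated convergence, since $W_k<\infty$. For all $n\ge -k$ the left side is at most $2L(N+W_k+H(0)\xi_{k+1})$, so its expectation tends to $0$ too. By the compensation formula \eqref{eq:comp}, this expectation is the mean number of atoms with time in $I_{k+1}$ that lie between the two intensities. Hence, with probability tending to one, the jumps of $Z^{(-n)}$ in $I_{k+1}$ come from exactly the atoms under $\lambda$. So $Z$ satisfies \eqref{eq:system}.

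\medskip
\noindent\emph{Step 3: $Z$ is compatible.}
It remains to pass from integer shifts to real ones. For each $u\in[0,1)$, the sequence $Z^{(u-n)}$ also stabilizes almost surely to a solution on $\R$, because the law of $\pi$ is shift invariant. This limit and $Z$ are functions of $\pi$ commuting with $\theta^1$, so they coincide almost surely by Lemma \ref{lem:last}(c). By Fubini's theorem, almost surely $Z^{(u-n)}$ stabilizes to $Z$ for almost every $u$. Write a real starting time as $s=u-n$ and use \eqref{eq:count} for domination. We obtain that almost surely, in total variation on bounded sets,
\begin{equation}\label{eq:avg}
\int_{r-1}^{r}Z^{(s)}\,ds\longrightarrow Z\qquad\text{as }r\to-\infty,\ r\in\R.
\end{equation}
For a configuration $\omega$ of atoms with times in $\R_-$, let $F(\omega)$ be the vague limit of $\int_{-n-1}^{-n}Z^{(s)}(\omega)_{|\R_-}\,ds$ as $n\to\infty$, or zero if there is none. By Lemma \ref{lem:wp}, $F$ is measurable, and \eqref{eq:avg} with $r=t-n$ says that $F((\theta^t\pi)_{|\R_-})=(\theta^tZ)_{|\R_-}$ for all $t$ simultaneously.
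\end{proof}

\section{Appendix}

\subsection{Results about counting processes}

We use the compensation formula \cite[Theorem II.1.8]{js}: for every nonnegative predictable $f$,
\begin{equation}\label{eq:comp}
\E\int f(t,z)\,\pi^i(dt,dz)=\E\int f(t,z)\,dt\,dz.
\end{equation}
The first lemma is a standard consequence; compare \cite[Lemma 1]{bm}.

\begin{lemma}\label{lem:void}
Let $\ell^i$ be predictable and $\mu^i$ be $\cF_T\otimes\mathcal B$-measurable, all with values in $\R_+$. Suppose that $\mu=\sum_i\mu^i$ is almost surely integrable on $(T,\infty)$. Given $\cF_T$, the probability that no $\pi^i$ has an atom with $t>T$ and $\ell^i_t<z\le\ell^i_t+\mu^i_t$ is $\exp(-\int_T^\infty\mu_t\,dt)$.
\end{lemma}

\begin{proof}
The number of such atoms has finite conditional mean. Let $S$ be the time of the first one, and put $G(t)=P(S>t\mid\cF_T)$. Counting these atoms up to time $S\wedge t$ and using \eqref{eq:comp} gives $1-G(t)=\int_T^t\mu_rG(r)\,dr$. Hence $G(t)=\exp(-\int_T^t\mu_r\,dr)$.
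\end{proof}

\begin{lemma}\label{lem:wp}
Any initial data at a time $s\in\R$ determine an almost surely unique solution. The solution $Z^{(s)}$ with zero data is a measurable function of $(s,\pi)$ that commutes with time shifts, and its restriction to $(s,t]$ uses only the atoms up to time $t$.
\end{lemma}

\begin{proof}
Put $S_0=s$. Suppose the jumps up to a stopping time $S_n<\infty$ are known, and compute the intensities after $S_n$ as if no further jump occurred. These are determined by $\cF_{S_n}$, and they are integrable on bounded intervals by \eqref{eq:lip}. So almost surely only finitely many atoms lie under them in any bounded time interval. The earliest one, if there is one, gives the next jump, at a time $S_{n+1}>S_n$. Every solution must follow this recursion.

The argument for \eqref{eq:count} applies to the jumps so constructed. They therefore do not accumulate, and they form a solution. We set $Z^{(s)}=0$ on the null set of configurations where the recursion fails. Its stated properties can be read off the recursion.
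\end{proof}

\end{document}
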